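\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\axiom}[2]{\bigskip\noindent\textbf{#1} \emph{#2}\bigskip}
\newcommand{\done}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Arrow's Theorem for Random Choice Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the random social choice rules that satisfy Regularity, the strong Pareto principle, and Arrow's independence of irrelevant alternatives when individuals may be indifferent. With infinitely many potential alternatives, random serial dictatorship is the only anonymous such rule, even if preference intensities may be used. With finitely many, this holds on every choice set that leaves out two alternatives, and one does not suffice.

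Without anonymity, and with infinitely many alternatives, the axioms characterize the rules given by a possibly nonadditive lottery over serial dictatorships. The lottery can be taken additive if and only if social choice is a random utility model. It can be taken to draw the dictators according to Luce's Choice Axiom if and only if social choice obeys a local form of that axiom.
\end{abstract}

\section{Introduction}

Looking back on his Choice Axiom, Luce related it to Arrow's independence of irrelevant alternatives (IIA) and described it as\footnote{Luce (1977, p. 229).}

\begin{quote}
``a possible underpinning for rational, probabilistic theories of social behavior.''
\end{quote}

Cerreia-Vioglio, Lindberg, Maccheroni, Marinacci, and Rustichini (2021) justified the word ``rational'': the axiom is a probabilistic form of the Weak Axiom of Revealed Preference. The word ``social'' calls for another condition. The Weak Axiom compares choices from different sets, whereas the IIA of Arrow's (1951) theorem compares different societies. It requires the choice from a set to depend only on individual preferences over that set.\footnote{See Ray (1973) on the distinction.}

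Which probabilistic theories of social behavior satisfy this condition and the Pareto principle? If nobody is ever indifferent, Pattanaik and Peleg (1986) showed that Regularity, a minimal form of probabilistic rationality, already forces a random dictatorship. On Arrow's own domain, which allows indifference, the answer has been incomplete. Nandeibam (1996) showed that society still chooses among the favorites of a randomly drawn individual. This leaves open how it chooses among them. The gap matters, since ties occur whenever people care about only part of a decision. It is also at profiles with ties that the models of Luce (1959) and Tversky (1972) arise.

This paper completes the answer. With infinitely many potential alternatives, a rule satisfies Regularity, strong Pareto, and IIA if and only if the probability of each outcome is an increasing function of the set of serial dictatorships that select it. Moreover:

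\begin{enumerate}
\item the only anonymous rule of this kind is \emph{random serial dictatorship};

\item the function can be taken additive exactly when social choice is a random utility model, and for binary choices it can always be taken additive;

\item the dictators are drawn according to the Choice Axiom exactly when social choice satisfies a local version of the same axiom.
\end{enumerate}

To our knowledge, the first item is the first characterization of random serial dictatorship on the unrestricted domain of weak orders. It also derives Luce's formula, and Tversky's elimination by aspects, from axioms that do not mention ratios of probabilities.

\section{Preliminaries}

\subsection{Random choice rules}

A \emph{choice set} is a non-empty finite subset of a set $Y$. A \emph{random choice rule} $p$ on $Y$ assigns to each choice set $A$ a probability $p_A=p(\cdot,A)$ on $A$. We write $p(B,A)$ for the probability of $B\subseteq A$, and $p(a,b)$ for $p(a,\{a,b\})$. Three rationality conditions will be used.

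\axiom{Regularity}{$p(a,A)\leq p(a,B)$ whenever $a\in B\subseteq A$.}

\axiom{Second-Order Regularity}{For $a\in A$ and distinct $b,c\notin A$,
\[
p(a,A)-p(a,A\cup\{b\})\geq p(a,A\cup\{c\})-p(a,A\cup\{b,c\})
\]}

\axiom{Choice Axiom}{$p(a,A)=p(a,B)\,p(B,A)$ whenever $a\in B\subseteq A$.}

The rule is a \emph{random utility model} if each choice set carries a random linear order such that, for all its subsets $B$, $p(a,B)$ is the probability that $a$ is first in $B$. Such a rule satisfies Regularity and Second-Order Regularity, which are the lowest-order inequalities of Block and Marschak (1960). We rely on two known results.

\begin{theorem}[Falmagne, 1978]\label{thm:fal}
A random choice rule $p$ on a finite set $Y$ is a random utility model if and only if
$\sum_{T\subseteq Y\setminus A}(-1)^{|T|}p(a,A\cup T)\geq 0$
for all $a\in A\subseteq Y$.
\end{theorem}

\begin{theorem}[Cerreia-Vioglio et al., 2021]\label{thm:canon}
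A random choice rule $p$ on $Y$ satisfies the Choice Axiom if and only if there are a weak order on $Y$ and a function $\alpha:Y\to\mathbb{R}$ such that each $p_A$ is concentrated on the best elements of $A$ and is proportional to $e^{\alpha}$ there.
\end{theorem}

\subsection{Arrow's axioms}

Let $X$ be a set of at least four alternatives and $N=\{1,\dots,n\}$ a set of individuals. A \emph{profile} is a map $u:X\to\mathbb{R}^N$, where $u_i$ is the utility function of $i$. We say that $a$ \emph{dominates} $b$ if $u(a)\geq u(b)$ coordinatewise and $u(a)\neq u(b)$. If $u(a)=u(b)$, they are \emph{duplicates}. Given a choice set $A$, the \emph{cell} of $a\in A$ is $[a]=\{b\in A:u(b)=u(a)\}$.

A \emph{social rule} $p$ assigns to each profile $u$ a random choice rule $p^u$ on $X$. It satisfies a condition on random choice rules if every $p^u$ does. The superscript is omitted when the profile is clear.

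\axiom{Pareto}{If $a$ dominates $b$, then $p^u(a,b)=1$. If $a,b\in A$ are duplicates, then $p^u(a,A)=p^u(b,A)$.}

\axiom{Independence}{If each $v_i$ coincides on $A$ with a positive affine transformation of $u_i$, then $p^u_A=p^v_A$.}

\axiom{Anonymity}{$p^u$ is unchanged when $u_1,\dots,u_n$ are permuted.}

Independence is weaker than Arrow's IIA, which allows all increasing transformations. Our results therefore cover rules defined on profiles of weak orders, as well as rules that use each individual's intensities of preference within the choice set.

\begin{definition}
A social rule is \emph{Arrovian} if it satisfies Regularity, Pareto, and Independence.
\end{definition}

\subsection{Serial dictatorships}

Let $\Sigma$ be the set of orderings $\sigma=(\sigma_1,\dots,\sigma_n)$ of $N$. In the \emph{serial dictatorship} $\sigma$, individual $\sigma_1$ retains her favorite elements of $A$, then $\sigma_2$ retains his favorites among those, and so on. The final set $\Gamma^u_\sigma(A)$ is a cell. Let
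\[
D^u(a,A)=\{\sigma\in\Sigma: a\in\Gamma^u_\sigma(A)\}
\]

A \emph{capacity} on $\Sigma$ is a function $\nu$ on its subsets that increases with inclusion and has $\nu(\varnothing)=0$ and $\nu(\Sigma)=1$. Set
\begin{equation}
r^u_\nu(a,A)=\frac{\nu\left(D^u(a,A)\right)}{|[a]|} \tag{SD}\label{eq:SD}
\end{equation}
We call $\nu$ \emph{coherent} if its values sum to one over every partition of $\Sigma$ induced by a map $\sigma\mapsto\Gamma^u_\sigma(A)$. These finitely many linear equations say that $r_\nu$ is a social rule. In this case $r_\nu$ is Arrovian. Indeed, enlarging $A$ shrinks $D^u(a,A)$ and enlarges $[a]$, which gives Regularity, and the other two axioms are immediate.

Every probability $\mu$ on $\Sigma$ is coherent, and $r_\mu$ is then a lottery over serial dictatorships. The uniform probability gives \emph{random serial dictatorship}, denoted by $r$.

\section{Main results}

We begin with societies that treat their members alike.

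\begin{theorem}\label{thm:rsd}
An anonymous Arrovian rule coincides with random serial dictatorship on every choice set $A$ such that $|X\setminus A|\geq 2$. In particular, if $X$ is infinite, the following conditions are equivalent for a social rule $p$:
\begin{enumerate}
\item[(i)] $p$ satisfies Regularity, Pareto, Independence, and Anonymity;
\item[(ii)] $p$ is random serial dictatorship.
\end{enumerate}
\end{theorem}

Two spare alternatives suffice however large the society is. For strict preferences one is enough, as Pattanaik and Peleg showed. With indifference one is not, for any finite $X$ and large enough $n$ (Proposition \ref{prop:ex}).

Before dropping Anonymity, we introduce a weakening of the Choice Axiom. Call a non-empty $B\subseteq A$ \emph{closed} at $u$ if each individual either is indifferent on $B$ or has all her favorite elements of $A$ in $B$.

\axiom{Local Choice Axiom}{$p^u(a,A)=p^u(a,B)\,p^u(B,A)$ whenever $a\in B\subseteq A$ and $B$ is closed at $u$.}

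Society may thus choose in two stages when everybody with a stake in the second stage supports $B$ in the first. The restriction sets aside the objection of Debreu (1960). Among a car, a red bus, and a blue bus, the car and the red bus do not form a closed set, because a bus rider has a favorite outside it.

A random choice rule $\pi$ \emph{on the set of individuals} generates a random ordering by successive draws:
\[
\mu_\pi(\sigma)=\prod_{k=1}^n\pi\left(\sigma_k,\{\sigma_k,\dots,\sigma_n\}\right)
\]
We call $\mu_\pi$ \emph{Lucean} if $\pi$ satisfies the Choice Axiom. By Theorem \ref{thm:canon}, individuals are then sorted into priority classes and drawn within each class in proportion to fixed weights.

\begin{theorem}\label{thm:gen}
If $X$ is infinite, the following conditions are equivalent for a social rule $p$:
\begin{enumerate}
\item[(i)] $p$ is Arrovian;
\item[(ii)] $p=r_\nu$ for a coherent capacity $\nu$ on $\Sigma$.
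\end{enumerate}
In this case, $\nu$ can be chosen to be:
\begin{enumerate}
\item[(a)] a probability if and only if $p$ satisfies Second-Order Regularity, if and only if every $p^u$ is a random utility model;
\item[(b)] a Lucean probability if and only if $p$ satisfies the Local Choice Axiom;
\item[(c)] a point mass if and only if $p$ satisfies the Choice Axiom.
\end{enumerate}
A probability that represents $p$ is unique.
\end{theorem}

Although the axioms mention no hierarchy, the only feature of a choice problem that matters for an outcome is which hierarchies would select it. Part (a) adds that the two lowest-order Block--Marschak inequalities imply all the others, with one lottery serving all profiles.

Parts (b) and (c) assess Luce's suggestion. Imposed in full, his axiom leads back to a single serial dictatorship. Imposed on closed sets, it is compatible with equal treatment of individuals, and it reappears in full as the law by which they are given a say.

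With four or more individuals, nonadditive capacities cannot be dispensed with (Proposition \ref{prop:ex}). They cannot be detected from binary choices, however.

\begin{theorem}\label{thm:pairs}
If $|X|\geq n+2$ and $p$ is Arrovian, there is a probability $\mu$ on $\Sigma$ such that $p^u(a,b)=r^u_\mu(a,b)$ for all profiles $u$ and all $a,b\in X$.
\end{theorem}

The proof shows that Regularity of the choice among \emph{alternatives} implies all the Block--Marschak inequalities for the distribution of power among \emph{individuals}.

\section{Remarks}

\begin{enumerate}
\item Suppose that each individual assigns utility $1$ to one alternative and $0$ to the rest, and let $n_a$ be the number of supporters of $a$. If some element of $A$ has a supporter, Theorem \ref{thm:rsd} gives
\[
p(a,A)=\frac{n_a}{\sum_{b\in A}n_b}
\]
Luce's formula is thus a consequence of Arrow's IIA and the other three axioms.

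\item The indices $i$ may also stand for the attributes considered by one decision maker. When all utilities are $0$ or $1$, they are aspects, and random serial dictatorship is Tversky's (1972) elimination by aspects with equal weights. Theorem \ref{thm:gen}(b) with a single priority class gives arbitrary weights.\footnote{On elimination by aspects as a random lexicographic rule, see Kohli and Jedidi (2015). In this remark and the previous one, the axioms are imposed on all profiles. On $0$--$1$ profiles alone, approval voting satisfies them too.} Independence now says that choice depends only on the attributes of the available alternatives, regardless of units and origins. By Theorem \ref{thm:rsd}, any such procedure that is Paretian and treats attributes symmetrically either is random lexicographic choice or violates Regularity.

\item Incentives are not among the axioms. Yet, for infinite $X$, every rule in Theorem \ref{thm:gen}(a) is strategyproof, being a lottery over serial dictatorships. In the other direction, the known defects of random serial dictatorship cannot be repaired without giving up an axiom of Theorem \ref{thm:rsd}. These include ex ante inefficiency (see Brandl, Brandt, and Suksompong, 2016) and the \#P-hardness of its probabilities (Aziz, Brandt, and Brill, 2013).

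\item Each axiom of Theorem \ref{thm:rsd} is needed. Uniform choice among undominated alternatives violates only Regularity, and uniform choice among all alternatives only Pareto. Uniform choice among the maximizers of $\sum_i u_i$ violates only Independence, and a serial dictatorship only Anonymity. The second clause of Pareto serves only to divide the probability of a cell. Without it, the proofs still give the stated probabilities for cells.
\end{enumerate}

\section{Related literature}

The closest works are Pattanaik and Peleg (1986) and Nandeibam (1996), who use Regularity, ex post Pareto optimality, and ordinal IIA. The former obtain random dictatorship for strict preferences. The latter allows weak orders and obtains coalitional weights that determine the probability of choosing among the favorites of suitable coalitions. Our results determine the probability of every alternative. The use of a spare alternative in Lemma \ref{lem:mon} and the additivity argument of Lemma \ref{lem:block} are in the tradition of these papers and of Gibbard (1977). Formula (\ref{eq:pow}) below is essentially the Pattanaik--Peleg theorem applied to a subsociety. The main new steps are the induction on ties in Lemma \ref{lem:ties}, the symmetrization in the proof of Theorem \ref{thm:gen}, and the recursion behind Theorem \ref{thm:pairs}.

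Barber\`a and Sonnenschein (1978) and McLennan (1980) study the additivity of coalitional power for lotteries over social orderings, with independence imposed on pairs only. Pattanaik and Barrett (1985/86) obtain a dictatorship when both individual and social choices obey the Choice Axiom. It is classical that Arrow's axioms with strong Pareto yield a serial dictatorship (see, e.g., Eisermann, 2006), and Sen (1970) showed that noncomparable cardinal utilities offer no escape from Arrow's theorem. Given Theorem \ref{thm:canon}, part (c) of Theorem \ref{thm:gen} is essentially this deterministic result, and we include it for comparison.

For strategyproof rules, Gibbard's (1977) characterization of random dictatorship assumes strict preferences. Brandl, Brandt, and Suksompong (2016) review what is known for weak orders and prove an impossibility for ex ante efficient extensions.

Random serial dictatorship has been characterized in the assignment problem by Pycia and Troyan (2024) and Basteck (2025); see also Bade (2020). Basteck's result is the nearest to Theorem \ref{thm:rsd}. He fixes the set of assignments and assumes efficiency, equal treatment, and a monotonicity property similar to the one we derive in Lemma \ref{lem:mon}. In voting, a fixed choice set is not enough. On a set of $|X|-1$ alternatives, the rule of Proposition \ref{prop:ex}(i) is anonymous, Paretian, and monotone in the sense of that lemma, but it is not random serial dictatorship.

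\appendix

\section{Proofs and related analysis}

\subsection{Two examples}

\begin{proposition}\label{prop:ex}
\begin{enumerate}
\item[(i)] If $|X|=m$ is finite and $n\geq m+1$, some anonymous Arrovian rule differs from random serial dictatorship on a set of $m-1$ alternatives.
\item[(ii)] If $n\geq4$, some Arrovian rule differs from every lottery over serial dictatorships, already on sets of at most three alternatives.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof} One construction gives both rules. Partition $N$ into non-empty sets $Z$ and $W$. For $a\in A$, let $C=C(a,A)$ consist of the elements of $A$ that all members of $Z$ tie with $a$. Let $\ell=\ell(a,A)$ be the number of orderings of $Z$ under which $a$ survives the eliminations by the members of $Z$. When $a$ survives, the set of survivors is $C$. Call $C$ \emph{marked} if $\ell=1$.

Let $e$ be a social rule, defined at least on marked sets and their subsets, that satisfies Regularity and Independence, treats duplicates equally, and has $e\leq 3\,n!\,r$. Put $\kappa=|W|!/n!$ and $\varepsilon=\kappa/(3\,n!)$, and define
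\[
p(a,A)=
\begin{cases}
r(a,A)+\varepsilon\left[e(a,C)-r(a,C)\right] & \text{if }\ell=1\\
r(a,A) & \text{otherwise}
\end{cases}
\]
The corrections sum to zero on each marked set. The orderings that list all of $Z$ first contribute $\kappa\ell\, r(a,C)$ to $r(a,A)$. Let $r'(a,A)$ be the contribution of the other orderings, which is nonnegative and decreasing in $A$. Then $p(a,A)=r'(a,A)+f(\ell,C)$, where
\[
f(1,C)=(\kappa-\varepsilon)\,r(a,C)+\varepsilon\, e(a,C),\qquad
f(\ell,C)=\kappa\ell\, r(a,C)\quad\text{for }\ell\neq1
\]
The function $f$ is nonnegative and decreasing in $C$. It is increasing in $\ell$ because $\varepsilon e\leq\kappa r$. Removing alternatives shrinks $C$ and raises $\ell$; making these two changes in this order proves Regularity. If $r(a,A)=0$, then $p(a,A)=0$, and duplicates are treated equally, so Pareto holds. Independence is clear. Thus $p$ is Arrovian.

\emph{(i)} Take $|Z|=m-2$, so that $|W|\geq3$. A marked set $C$ has at most three elements. To see this, let $\rho$ be the only ordering of $Z$ that selects $C$. For each $k\leq m-3$, some $b_k\notin C$ loses to $C$ under $\rho$ and beats it when $\rho_k$ and $\rho_{k+1}$ are exchanged. Then $\rho_k$ is the first individual in $\rho$ who is not indifferent between $b_k$ and $C$. So the $m-3$ alternatives $b_k$ are distinct.

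For $|C|\leq3$, let $e_C$ be uniform on the support of $r_C$. Positive values of $r_C$ are at least $1/(3\,n!)$, so $e\leq3\,n!\,r$. For Regularity, let $a$ be in the support of $r$ on a triple. It is then in the support on each pair of that triple containing it, where $e$ gives it at least $1/2$. On the triple, $e$ gives it at most $1/2$, unless $r$ gives it probability one there and hence on the pairs.

Average the resulting rules over all $Z$ of size $m-2$. The average is anonymous and Arrovian. Let $A=\{a,c,b_1,\dots,b_{m-3}\}$ and $Z=\{1,\dots,m-2\}$. Set $u_k(b_k)=-1$ and $u_{k+1}(b_k)=1$, and let all other utilities of members of $Z$ be zero. Only the natural ordering of $Z$ selects $C=\{a,c\}$, so $C$ is marked. Let the members of $W$ have no ties on $A$, with exactly one preferring $a$ to $c$. Then $e(a,C)=1/2>1/|W|=r(a,C)$. Every other set of $m-2$ individuals includes a member of $W$, so its marked sets are singletons and its corrections vanish. Hence the average exceeds $r$ at $(a,A)$.

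\emph{(ii)} Take $Z=\{1,2\}$ and let $e$ be a serial dictatorship led by individual $3$, with cells divided equally. Let all individuals after the fourth be indifferent, and set
\[
u(a)=(0,0,0,0),\qquad u(b)=(0,0,-1,1),\qquad u(c^{\pm})=\pm(-1,1,0,0)
\]
The set $\{a,b\}$ is marked in both triples $\{a,b,c^\pm\}$, but not in itself. So $p(a,b)=1/2$ and $p(a,\{a,b,c^\pm\})=1/4+\varepsilon/2$. But $D(a,\{a,b\})$ is the disjoint union of the two sets $D(a,\{a,b,c^\pm\})$, so no probability on $\Sigma$ gives these values.\done

\subsection{Proofs}

In this section $p$ is an Arrovian rule. If $b\in A$ is dominated by another element of $A$, then $p(b,A)=0$ by Pareto and Regularity. The inequalities $p(a,A)\leq p(a,A\setminus\{b\})$ then add up to an equality, so
\begin{equation}
p(a,A)=p(a,A\setminus\{b\})\qquad\text{for all }a\in A\setminus\{b\} \label{eq:del}
\end{equation}
The \emph{sign vector of $b$ at $a$} is $\sgn(u(b)-u(a))\in\{-1,0,1\}^N$. By the \emph{signs at $a$} we mean these vectors for all $b\in A$.

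\begin{lemma}\label{lem:mon}
Let $a\in A\neq X$. If $\sgn(v(b)-v(a))\geq\sgn(u(b)-u(a))$ for all $b\in A$, then $p^v(a,A)\leq p^u(a,A)$. In particular, $p^u(a,A)$ depends on $u$ only through the signs at $a$.
\end{lemma}

\noindent\textbf{Proof} \emph{Step 1.} Suppose that $v(a)=u(a)$ and $v\geq u$ on $A$. Changing one alternative at a time, we may assume that $u$ and $v$ differ on $A$ at a single $b\neq a$. Pick $z\notin A$. By Independence, we may set $u(z)=v(z)=(u(b)+v(b))/2$. Then $z$ dominates $b$ at $u$, and $b$ dominates $z$ at $v$. Let $A^+=A\cup\{z\}$ and $A'=A^+\setminus\{b\}$. By Regularity, (\ref{eq:del}), and Independence,
\[
p^u(a,A)\geq p^u(a,A^+)=p^u(a,A')=p^v(a,A')\geq p^v(a,A^+)=p^v(a,A)
\]

\emph{Step 2.} Now let $u$ and $v$ be as in the statement. Let $k_i(b)$ be the number of elements of $A$ that $v_i$ ranks strictly below $b$, and put $v^t_i(b)=t^{k_i(b)}$ for $t>1$. Consider the affine transformation
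\[
w^t_i(b)=\frac{v^t_i(b)-v^t_i(a)}{t^{k_i(a)+1/2}}
\]
If $v_i(b)>v_i(a)$, this tends to $+\infty$ with $t$. If $v_i(b)=v_i(a)$, it is zero, and $u_i(b)\leq u_i(a)$. If $v_i(b)<v_i(a)$, it tends to zero, and $u_i(b)<u_i(a)$. Hence $w^t\geq u-u(a)$ on $A$ for large $t$, with equality at $a$. Step 1 and Independence give
\begin{equation}
p^{v^t}(a,A)\leq p^u(a,A)\qquad\text{for all large }t \label{eq:vt}
\end{equation}
The profile $v^t$ does not depend on $a$. Applying (\ref{eq:vt}) with $u=v$ to every element of $A$ gives $p^{v^t}_A\leq p^v_A$ for large $t$. Both are probabilities, so they are equal, and (\ref{eq:vt}) becomes the desired inequality.\done

From now on a profile on $A\neq X$ may be described by rankings. Given a non-empty $W\subseteq N$, call a non-empty $C\subseteq A$ a \emph{$W$-block} of $A$ if:
\begin{itemize}
\item every individual outside $W$ is indifferent on $C$;
\item every member of $W$ has no ties within $C$, and ranks each $b\in A\setminus C$ strictly above all of $C$ or strictly below all of $C$.
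\end{itemize}
It is a \emph{top block} if the members of $W$ rank all of $A\setminus C$ below $C$. A \emph{rearrangement} is a profile obtained by permuting, for each $j\in W$, the values of $u_j$ on $C$. We denote by $S_c$ the set of members of $W$ whose favorite in $C$ is $c$.

\begin{lemma}\label{lem:block}
Let $C$ be a $W$-block of $A$. Assume that $|X\setminus A|\geq2$, or that $A\neq X$ and $|C|\geq3$. There are weights $w_j\geq0$, $j\in W$, such that at every rearrangement
\[
p(c,A)=\sum_{j\in S_c}w_j\qquad\text{for all }c\in C
\]
\end{lemma}

\noindent\textbf{Proof} The case $|C|=1$ is trivial. If $|C|=2$, add an alternative $z\notin A$ that individuals outside $W$ tie with $C$ and members of $W$ rank immediately below $C$. It is dominated, and $C\cup\{z\}$ is a $W$-block of $A\cup\{z\}\neq X$. By (\ref{eq:del}), it is enough to treat $|C|\geq3$.

Rearrangements preserve the signs at each $b\in A\setminus C$, so $\theta=p(C,A)$ is the same for all of them. For distinct $c,d\in C$ and $S\subseteq W$, let $h_{cd}(S)$ be the probability of $c$ in $(A\setminus C)\cup\{c,d\}$ when exactly the members of $S$ prefer $c$ to $d$. Placing the rest of $C$ below $c$ and $d$ and using (\ref{eq:del}), we get
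\begin{equation}
h_{cd}(S)+h_{dc}(W\setminus S)=\theta \label{eq:dual}
\end{equation}
We claim that, at every rearrangement,
\begin{equation}
p(c,A)\geq h_{cd}(S_c),\quad\text{with equality if all of $W\setminus S_c$ prefer $d$ to $c$} \label{eq:low}
\end{equation}
Move $d$ to second place in $C$ for the members of $S_c$, and to first place for the rest of $W$. By Lemma \ref{lem:mon}, this cannot raise $p(c,A)$. In the equality case it leaves the signs at $c$ unchanged. After the move $d$ dominates all of $C\setminus\{c,d\}$, so $c$ has probability $h_{cd}(S_c)$ by (\ref{eq:del}). This proves (\ref{eq:low}).

If $S$ ranks $c$ first in $C$ and $W\setminus S$ ranks it last, equality holds for every $d$. So $h_{cd}$ does not depend on $d$. Given $c$ and $c'$, apply (\ref{eq:dual}) with a third element $d$ to see that it does not depend on $c$ either. Call this function $h$.

Partition $W$ into three possibly empty sets $S_1,S_2,S_3$. Let their rankings of $C$ begin with $c_1c_2c_3$, $c_2c_3c_1$, and $c_3c_1c_2$, respectively. The equality case of (\ref{eq:low}) applies to each $c_k$, and the rest of $C$ is dominated. So $h(S_1)+h(S_2)+h(S_3)=\theta$. By (\ref{eq:dual}), $h(S_1)+h(S_2)=h(S_1\cup S_2)$. Thus $h$ is additive and $h(W)=\theta$. At any rearrangement, both sides of (\ref{eq:low}) sum to $\theta$ over $c\in C$, so equality always holds. Take $w_j=h(\{j\})$.\done

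Apply the lemma with $C=A\neq X$ and $|C|\geq2$. The weights sum to one. By (\ref{eq:del}), for any distinct $c,d\in C$, the weight $w_j$ equals $p(c,d)$ when $j$ prefers $c$, the rest of $W$ prefer $d$, and the others are indifferent. This number is the same for all ordered pairs in a triple, and hence for all ordered pairs in $X$. Denote it by $\pi(j,W)$. Then $\pi$ is a random choice rule on $N$, which we call the \emph{power rule} of $p$, and
\begin{equation}
p(c,C)=\pi(S_c,W)\qquad\text{whenever $C\neq X$ is a $W$-block of itself} \label{eq:pow}
\end{equation}

The next lemma reduces all profiles to top blocks.

\begin{lemma}\label{lem:ties}
Let $p$ and $q$ be Arrovian and $A\neq X$. Suppose that, for every profile and every top block $C$ of $A$,
\[
p(C,A)=q(C,A)\implies p(c,A)=q(c,A)\text{ for all }c\in C
\]
Then $p$ and $q$ give the same probability to each cell of $A$ at every profile.
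\end{lemma}

\noindent\textbf{Proof} Put $\delta^u=p^u_A-q^u_A$. Let $Z(a,u)$ be the set of individuals who tie $a$ with some other element of $A$. We prove that $\delta^u([a])=0$, for all $a$ and $u$, by induction on $|Z(a,u)|$.

Fix $a$ and $u$, and set $Z=Z(a,u)$ and $W=N\setminus Z$. In each individual's ranking of $A$, break all ties outside the indifference class of $a$. This changes neither $Z$, nor $[a]$, nor the signs at the elements of $[a]$. By Lemma \ref{lem:mon}, we may assume that it has been done. The members of $W$ now have no ties on $A$. Let
\[
C=\{c\in A: u_i(c)=u_i(a)\text{ for all }i\in Z\}
\]
Let $\mathcal U$ be the set of profiles that agree with $u$ for the members of $Z$ and in which the members of $W$ have no ties on $A$.

Take $v\in\mathcal U$ and $b\in A\setminus C$. Some $i\in Z$ does not tie $b$ with $a$, and so ties $b$ with nothing. Hence $Z(b,v)$ is a proper subset of $Z$, and $\{b\}$ is a cell. By the induction hypothesis, $\delta^v(b)=0$. Therefore
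\begin{equation}
\delta^v(C)=0\qquad\text{for all }v\in\mathcal U \label{eq:zero}
\end{equation}
If $Z=\varnothing$, then $C=A$ and (\ref{eq:zero}) needs no induction hypothesis.

If $W=\varnothing$, then $C=[a]$ and we are done. Otherwise $[a]=\{a\}$. Let a member of $W$ exchange two adjacent alternatives $c\in C$ and $b\notin C$. The profile stays in $\mathcal U$, and the signs at the other elements of $C$ are unchanged. So $\delta$ is unchanged on $C\setminus\{c\}$ and, by (\ref{eq:zero}), also at $c$. Finitely many such exchanges turn $C$ into a top $W$-block. There $\delta$ vanishes at every element of $C$, by (\ref{eq:zero}) and the hypothesis. Hence $\delta^u(a)=0$.\done

\noindent\textbf{Proof of Theorem \ref{thm:rsd}} Let $p$ be anonymous, let $|X\setminus A|\geq2$, and let $C$ be a top $W$-block of $A$ with $|C|\geq2$. Take $j,k\in W$ and a rearrangement with $S_c=\{j\}$. There $p(c,A)=w_j$ by Lemma \ref{lem:block}. Exchange the utility functions of $j$ and $k$. The signs at $c$ become those of a rearrangement with $S_c=\{k\}$, so the probability of $c$ becomes $w_k$. By Anonymity, $w_j=w_k$. Thus
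\[
p(c,A)=\frac{|S_c|}{|W|}\,p(C,A)
\]
and this holds trivially when $|C|=1$. The rule $r$ is anonymous and Arrovian, so it obeys the same formula. By Lemma \ref{lem:ties}, $p$ and $r$ give each cell of $A$ the same probability, and both divide it equally.\done

\begin{lemma}\label{lem:luce}
If a random choice rule $\pi$ on $N$ satisfies the Choice Axiom, then $q=r_{\mu_\pi}$ satisfies the Local Choice Axiom and has power rule $\pi$.
\end{lemma}

\noindent\textbf{Proof} For $S\subseteq N$, let $\mu_S$ be the law of the ordering of $S$ obtained by successive draws from $\pi$. We claim that, for $\varnothing\neq W\subseteq S$, the relative order of $W$ under $\mu_S$ has law $\mu_W$, and is independent of the list of individuals drawn before the first member of $W$.

Use induction on $|S|$. If the first draw is $i\notin W$, apply the claim to $S\setminus\{i\}$. If the first draw falls in $W$ with positive probability, then, given this event, it is $j$ with probability $\pi(j,W)$ by the Choice Axiom. The order of $W\setminus\{j\}$ then has law $\mu_{W\setminus\{j\}}$ by induction. So the conditional law is $\mu_W$ for every initial list, which proves the claim. In particular, $q$ has power rule $\pi$.

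Let $B\subseteq A$ be closed, and let $W$ be the set of individuals who are not indifferent on $B$. If $W=\varnothing$, then $B$ lies in a cell, and the axiom follows from equal division. Otherwise, the individuals drawn before the first member of $W$ retain all of $B$ or none of it. Let $E$ be the event that they retain it. Off $E$, no element of $B$ is chosen. On $E$, the first member of $W$ retains exactly her favorites in $B$, because $B$ is closed. So $\Gamma_\sigma(A)=\Gamma_\sigma(B)$ on $E$. The latter set depends only on the relative order of $W$, which is independent of $E$. Hence $q(a,A)=\mu_\pi(E)\,q(a,B)$ for all $a\in B$. Summing over $B$ gives $\mu_\pi(E)=q(B,A)$.\done

\noindent\textbf{Proof of Theorem \ref{thm:gen}} We have already observed that (ii) implies (i).

\emph{(i) implies (ii).} Suppose that distinct $b,b'\in A$ have the same nonzero sign vector at $x\in A$. Then
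\begin{equation}
p(x,A)=p(x,A\setminus\{b'\}) \label{eq:rep}
\end{equation}
Indeed, replace $u(b')$ by the vector obtained from $u(b)$ by slightly lowering a coordinate in which it differs from $u(x)$. The signs at $x$ are unchanged and $b'$ is now dominated, so Lemma \ref{lem:mon} and (\ref{eq:del}) apply.

By (\ref{eq:rep}), deleting one of two duplicates preserves the probability of every other cell, and hence of their own cell. Renaming an alternative amounts to adding a duplicate and deleting the original, so it also preserves the probabilities of cells. Given $a\in A$, we may thus delete its duplicates, delete alternatives with repeated sign vectors at $a$, and rename at will, since $X$ is infinite. By Lemma \ref{lem:mon},
\[
p^u([a],A)=\varphi(\mathcal S)
\]
where $\mathcal S$ is the set of nonzero sign vectors at $a$, and the function $\varphi$ does not depend on $u$, $a$, or $A$. Every set of nonzero sign vectors occurs. By Regularity, $\varphi$ decreases with inclusion, and $\varphi(\varnothing)=1$.

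Let $\mathcal N_\sigma$ consist of the nonzero sign vectors whose first nonzero coordinate, in the order $\sigma$, is $-1$. Put $L(\mathcal S)=\{\sigma:\mathcal S\subseteq\mathcal N_\sigma\}$, so that $D^u(a,A)=L(\mathcal S)$. Permutations $\rho$ of $N$ act on profiles, sign vectors, and orderings by renaming individuals, and $L(\rho\mathcal S)=\rho L(\mathcal S)$. The rule $u\mapsto\frac1{n!}\sum_\rho p^{\rho u}$ is anonymous and Arrovian. By Theorem \ref{thm:rsd} it equals $r$, that is,
\begin{equation}
\sum_\rho\varphi(\rho\mathcal S)=|L(\mathcal S)|\qquad\text{for all }\mathcal S \label{eq:sym}
\end{equation}
In particular, $\varphi(\mathcal S)=0$ when $L(\mathcal S)=\varnothing$, as happens if $\mathcal S$ contains both $s$ and $-s$.

Suppose that $L(\mathcal S)\subseteq L(\mathcal T)$. Then $L(\mathcal S\cup\mathcal T)=L(\mathcal S)$. The inequalities $\varphi(\rho(\mathcal S\cup\mathcal T))\leq\varphi(\rho\mathcal S)$ add up to an equality by (\ref{eq:sym}), so each is an equality. Therefore
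\[
\varphi(\mathcal S)=\varphi(\mathcal S\cup\mathcal T)\leq\varphi(\mathcal T)
\]
It follows that $\nu(E)=\max\{\varphi(\mathcal S):L(\mathcal S)\subseteq E\}$ is a capacity with $\nu(L(\mathcal S))=\varphi(\mathcal S)$. So $p=r_\nu$, and $\nu$ is coherent because each $p^u_A$ is a probability.

\emph{(a)} If $\mu$ is a probability, $r_\mu^u$ is a random utility model: draw $\sigma$, order the alternatives lexicographically, and order duplicates uniformly at random. A random utility model satisfies Second-Order Regularity, since the difference between its two sides is the probability that $a$ is first in $A$ and is beaten by both $b$ and $c$.

Now assume Second-Order Regularity. Apply it to an alternative $a$ without duplicates, and to new alternatives $b$ and $c$ with nonzero sign vectors $s$ and $-s$. Since $\varphi(\mathcal S\cup\{s,-s\})=0$,
\[
\varphi(\mathcal S)\geq\varphi(\mathcal S\cup\{s\})+\varphi(\mathcal S\cup\{-s\})
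\]
Using this for each pair $\{s,-s\}$ in turn gives $\varphi(\mathcal S)\geq\sum_{\mathcal H}\varphi(\mathcal S\cup\mathcal H)$, where $\mathcal H$ ranges over the sets that contain exactly one vector from each pair. The sets $\mathcal N_\sigma$ are of this kind. They are distinct, and $L(\mathcal N_\sigma)=\{\sigma\}$. Put $\mu(\sigma)=\varphi(\mathcal N_\sigma)$, which is a probability by (\ref{eq:sym}). Keeping only the terms with $\mathcal H=\mathcal N_\sigma\supseteq\mathcal S$, we obtain
\[
\varphi(\mathcal S)\geq\mu(L(\mathcal S))
\]
Replace $\mathcal S$ by $\rho\mathcal S$ and sum over $\rho$. Both sides give $|L(\mathcal S)|$, so equality holds throughout and $p=r_\mu$.

For uniqueness, take distinct alternatives $a_\sigma$, $\sigma\in\Sigma$, with $u_{\sigma_k}(a_\sigma)=-k$. From this set the serial dictatorship $\sigma$ selects $a_\sigma$ alone, so $\mu(\sigma)$ is the probability that $a_\sigma$ is chosen.

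\emph{(b)} One direction is Lemma \ref{lem:luce}. Conversely, let $p$ satisfy the Local Choice Axiom and have power rule $\pi$. Fix $j\in S\subseteq W\subseteq N$ and let $A=\{a,b,c\}$. Let $j$ assign utility $1$ to $a$, the members of $S\setminus\{j\}$ to $b$, and the members of $W\setminus S$ to $c$. All other utilities are zero. Break the ties of the members of $W$ so that $a$ loses its ties. Lemma \ref{lem:mon} and (\ref{eq:pow}) give $p(a,A)\geq\pi(j,W)$. In the same way,
\[
p(b,A)\geq\pi(S\setminus\{j\},W)\quad\text{and}\quad p(c,A)\geq\pi(W\setminus S,W)
\]
The three bounds sum to one, so they are equalities. The set $\{a,b\}$ is closed and $p(a,b)=\pi(j,S)$. Hence $\pi(j,W)=\pi(j,S)\,\pi(S,W)$, which is the Choice Axiom for $\pi$.

Every top $W$-block $C$ is closed. By (\ref{eq:pow}),
\[
p(c,A)=p(c,C)\,p(C,A)=\pi(S_c,W)\,p(C,A)
\]
By Lemma \ref{lem:luce}, $r_{\mu_\pi}$ obeys the same formula. Lemma \ref{lem:ties} gives $p=r_{\mu_\pi}$.

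\emph{(c)} A serial dictatorship with equal division satisfies the Choice Axiom, by Theorem \ref{thm:canon} with constant $\alpha$. Conversely, the Choice Axiom gives $p=r_{\mu_\pi}$ by (b). Suppose that $0<\pi(i,\{i,j\})<1$ for some $i\neq j$. Let everybody else be indifferent, and let $(u_i,u_j)$ take the values $(2,0)$, $(0,1)$, and $(1,0)$ at $a$, $b$, and $c$. In $A=\{a,b,c\}$ the alternative $c$ is dominated, so $p(b,A)=p(b,a)>0$. Also $p(c,b)>0$. Then
\[
0=p(c,A)=p(c,b)\,p(\{b,c\},A)>0
\]
which is impossible. So $\mu_\pi$ orders every pair of individuals with certainty, and it is a point mass.\done

\noindent\textbf{Proof of Theorem \ref{thm:pairs}} By (\ref{eq:pow}), the power rule $\pi$ determines all binary choices between non-duplicates. The power rule of $r_\mu$ assigns to $(j,W)$ the $\mu$-probability that $j$ is first in $W$. It is therefore enough to show that $\pi$ is a random utility model on $N$.

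Fix $j\in N$ and $n+1$ distinct alternatives $a$, $c$, and $b_i$ for $i\neq j$. All choice sets below consist of these alternatives, so they differ from $X$. For disjoint $W,Z\subseteq N$ with $j\in W$, let $g(W,Z)$ be the probability of $a$ in $\{a,c\}\cup\{b_z:z\in Z\}$ when:
\begin{itemize}
\item each $z\in Z$ ranks $b_z$ last and ties all the other alternatives;
\item each member of $W$ ranks every $b_z$ above both $a$ and $c$;
\item $j$ prefers $a$ to $c$, and the rest of $W$ prefer $c$ to $a$;
\item everybody outside $W\cup Z$ is indifferent.
\end{itemize}
These conditions fix the signs at $a$, so $g$ is well defined. Also $g(W,\varnothing)=\pi(j,W)$. We claim that, for $i\notin W\cup Z$,
\begin{equation}
g(W,Z\cup\{i\})=g(W,Z)-g(W\cup\{i\},Z) \label{eq:rec}
\end{equation}

Let $C=\{a,c,b_i\}$ and $A=C\cup\{b_z:z\in Z\}$. Let the individuals outside $W$ rank $A$ as in the definition of $g(W,Z\cup\{i\})$. Let the members of $W$ rank $A\setminus C$ above $C$, in a fixed order, and rank $C$ from best to worst in one of three ways:
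\[
\begin{array}{c|ccc}
 & u^1 & u^2 & u^3\\ \hline
j & a,\,c,\,b_i & a,\,b_i,\,c & b_i,\,a,\,c\\
W\setminus\{j\} & c,\,b_i,\,a & b_i,\,c,\,a & b_i,\,c,\,a
\end{array}
\]
At $u^1$, $c$ dominates $b_i$, so $p^{u^1}(a,A)=g(W,Z)$ by (\ref{eq:del}). The signs at $a$ are the same at $u^1$ and $u^2$. By definition, $p^{u^3}(a,A)=g(W,Z\cup\{i\})$. Finally, $u^2$ and $u^3$ have the same signs at every alternative other than $a$ and $b_i$. Therefore
\begin{equation}
g(W,Z)-g(W,Z\cup\{i\})=p^{u^3}(b_i,A)-p^{u^2}(b_i,A) \label{eq:diff}
\end{equation}
To compute the right side, break the ties of individual $i$ so that she ranks $A\setminus C$ above $c$, and $c$ above $a$. She still ranks $b_i$ last, so the signs at $b_i$ do not change. Now $C$ is a $(W\cup\{i\})$-block with three elements. In passing from $u^2$ to $u^3$, only $j$ changes her favorite in $C$, and it becomes $b_i$. So the right side of (\ref{eq:diff}) is the weight $w_j$ of Lemma \ref{lem:block}.

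Consider the rearrangement at which $j$ ranks $a,c,b_i$ and the rest of $W\cup\{i\}$ rank $c,a,b_i$. There $a$ has probability $w_j$ and $b_i$ is dominated. By (\ref{eq:del}), $w_j=g(W\cup\{i\},Z)$. This proves (\ref{eq:rec}).

By induction on $|Z|$, (\ref{eq:rec}) gives
\[
\sum_{T\subseteq Z}(-1)^{|T|}\pi(j,W\cup T)=g(W,Z)\geq0
\]
Take $Z=N\setminus W$ and apply Theorem \ref{thm:fal}.\done

\end{document}
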